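\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\clip}{\mathrm{clip}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title{Light Spanners with Exact Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{Steiner $t$-spanner} of a weighted graph $G=(V,E)$ is a weighted graph $H$, on $V$ and any number of additional vertices, with $d_G(u,v)\le d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$. Its \emph{lightness} is its weight divided by the weight of a minimum spanning tree of $G$.

We show that for every integer $k\ge1$, every $n$-vertex graph has a Steiner $(2k-1)$-spanner of lightness $O(k^4(n\log n)^{1/k})$. Earlier constructions that reach the exponent $1/k$ have stretch $(2k-1)(1+\eps)$, and by a lower bound of Bodwin and Flics this loss is unavoidable without additional vertices. We also prove a nearly matching lower bound that allows arbitrarily many additional vertices. Assuming Erd\H{o}s' girth conjecture, the two results show that the optimal lightness of Steiner $t$-spanners is $n^{1/\lfloor(t+1)/2\rfloor+o(1)}$ for every fixed real $t\ge1$.
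\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph on $n$ vertices with positive edge weights, and let $d_G$ be its metric. A subgraph $H$ is a \emph{$t$-spanner} if $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$, and $t$ is its \emph{stretch}. The \emph{lightness} of $H$ is $w(H)/w(MST(G))$, where $w(\cdot)$ denotes total edge weight.

When the cost of a spanner is its number of edges, the picture is simple. Stretch $2k-1$ can be had with $O(n^{1+1/k})$ edges \cite{ADDJS93}. This is optimal under Erd\H{o}s' girth conjecture, which asserts that there are graphs with $\Omega(n^{1+1/k})$ edges and girth greater than $2k$. The conjecture is known for $k\in\{1,2,3,5\}$.

The corresponding goal for weight is stretch $2k-1$ with lightness about $n^{1/k}$. Chandra et al.\ \cite{CDNS92} obtained stretch $(2k-1)(1+\eps)$ and lightness $O_\eps(kn^{1/k})$. Elkin, Neiman and Solomon \cite{ENS15} saved a factor of $\log k$, and suggested that the true tradeoff is stretch exactly $2k-1$ and lightness $O(n^{1/k})$. Chechik and Wulff-Nilsen \cite{CW18} removed the factor $k$ altogether. Le and Solomon \cite{LS23} and Bodwin \cite{Bod25} then brought the lightness down to $O(n^{1/k}/\eps)$.

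All these results keep the factor $1+\eps$ in the stretch. To get stretch $2k-1$ from them one can pass to the parameter $k-1$, which raises the exponent to $1/(k-1)$. Bodwin and Flics \cite{BF24} proved that some polynomial loss is inherent. For fixed $k\ge2$, and assuming the girth conjecture for $k-1$, there are graphs in which every $(2k-1)$-spanner has lightness
\begin{equation}\label{eq:BF}
\Omega\big(n^{2/(2k-1)}\big)=\Omega\big(n^{\frac1k+\frac1{k(2k-1)}}\big)~.
\end{equation}
The same bound holds if the spanner may use any pair $u,v\in V$ as an edge of weight at least $d_G(u,v)$, since such an edge can be replaced by a shortest path of $G$.

In this paper we show that the tradeoff suggested in \cite{ENS15} does hold, up to a logarithmic factor for every fixed $k$, once the network may have junctions outside $V$. A \emph{Steiner $t$-spanner} of $G$ is a finite weighted graph $H$ whose vertex set contains $V$, such that
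\[
d_G(u,v)\le d_H(u,v)\le t\cdot d_G(u,v)\qquad\text{for all }u,v\in V~.
\]
The vertices outside $V$ are called \emph{Steiner points}. Lightness is defined as before.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$, every weighted graph on $n\ge2$ vertices has a Steiner $(2k-1)$-spanner with lightness $O\big(k^4(n\log n)^{1/k}\big)$ and $O\big(kn(n\log n)^{1/k}\big)$ edges. It can be found in expected polynomial time.
\end{theorem}

Together with \eqref{eq:BF}, this shows that Steiner points reduce the worst-case lightness of spanners by a polynomial factor. The separation is unconditional for $k\in\{2,3,4,6\}$. For example, stretch $3$ requires lightness $\Omega(n^{2/3})$ without Steiner points, and with them $O(\sqrt{n\log n})$ suffices. Combining Theorem~\ref{thm:main} with \cite{LS23} for large $k$ also gives stretch $2k-1$ and lightness $O(n^{1/k}\log^2n)$ uniformly in $k$.\footnote{Use Theorem~\ref{thm:main} for $k\le\sqrt{\log n}$. For $\sqrt{\log n}<k\le\lceil\log n\rceil$, use the bound of \cite{LS23} with parameters $k-1$ and $\eps=1/k$. It gives stretch below $2k-1$ and lightness $O(kn^{1/(k-1)})=O(kn^{1/k})$. For larger $k$, use the spanner for $k=\lceil\log n\rceil$.}

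It is natural to ask whether Steiner points can lower the exponent even further. The girth of $G$ does not rule this out directly, because a Steiner spanner may consist of a huge number of very short edges. Our second result shows that no further polynomial saving is possible under the girth conjecture. Let $\gamma(n,k)$ be the maximum number of edges in an $n$-vertex graph of girth greater than $2k$.

\begin{theorem}\label{thm:lower}
Fix an integer $k\ge1$ and a real number $1\le t<2k+1$. For every sufficiently large $n$ there is a connected unweighted graph on $n$ vertices, all of whose Steiner $t$-spanners have lightness at least
\[
\frac{\gamma(n,k)}{n}\cdot(\log\log n)^{-O(\log\log n)}~.
\]
\end{theorem}

\begin{corollary}\label{cor:all}
Fix a real $t\ge1$, let $k=\lfloor(t+1)/2\rfloor$, and assume the girth conjecture for $k$. Then the worst-case lightness of Steiner $t$-spanners of $n$-vertex graphs is $n^{1/k+o(1)}$. This holds unconditionally for $t\in[1,7)\cup[9,11)$.
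\end{corollary}

\subsection{Proof Overview}

The factor $1+\eps$ in earlier work comes from rounding. One cuts a tour of the MST into blocks of length $s$ and treats each block as a single point. Larger blocks give a lighter spanner, but add an error of $O(ks)$ to a path. Our plan is to round as usual and then \emph{buy back} the error. Each repair will cost $O(k^2s)$, however far apart its endpoints are.

For every block length $s$ we build the pivots and bunches of Thorup and Zwick \cite{TZ05} on the blocks. A pair $u,v$ at distance $d$ then has one of two kinds of route. Either its blocks \emph{meet}, and there is a route of length about $(2k-3)d$, or there is a route of length about $(2k-1)d$ through one of a few \emph{hubs}. Routes of the first kind are shorter than we need, but too heavy to build when $s$ is much smaller than $d$. Routes of the second kind are cheap, since a hub can be joined to all vertices by exact shortest paths with lightness $O(\log n)$ \cite{ES15}. However, they may be too long by $O(ks)$.

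If the blocks of $u$ and $v$ do not meet at the finest scale, the hub route has no rounding error and we use it. If they meet at a scale close to $d/k$, we can afford the short route. In all remaining cases they meet at some scale $s$ and not at scale $2s$, so we hold one route of each kind. The new ingredient is that we can take a \emph{convex combination} of the two. We work in $\ell_\infty$, shrink the short route towards the hub by a factor $\lambda=\Theta(ks/d)$, and use this miniature to cut the corner at the hub. The resulting path has length roughly
\[
(1-\lambda)\big((2k-1)d+O(ks)\big)+\lambda(2k-3)d~,
\]
which is at most $(2k-1)d$. The miniature has only $\lambda$ times the weight of the original route, and this pays for the fine scale. No distance can become too small, because the entire network is drawn inside one normed space.

For Theorem~\ref{thm:lower}, we show that a Steiner spanner of weight $\Lambda$ can be summarized in $\Lambda\cdot n^{o(1)}$ bits, regardless of its number of edges. We then apply a counting argument to the subgraphs of a graph of high girth.

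\subsection{Related Work}

Elkin and Solomon \cite{ES15} proved that Steiner points make shallow-light trees exponentially lighter in general metrics. In particular, all distances from one root can be preserved exactly with lightness $O(\log n)$. The case $k=1$ of the lightness bound in Theorem~\ref{thm:main} follows from their result by taking one tree per vertex. Our Lemma~\ref{lem:funnel} is a version of their tree with explicit coordinates, which we need in order to attach the miniatures. Exact representations of a metric by a graph of least weight are known as optimal realizations; see, e.g., \cite{Alt88}.

In Euclidean space, Steiner points are known to improve the dependence of the size and lightness of $(1+\eps)$-spanners on $\eps$ \cite{LS19,BT22}. For general graphs, Alth\"ofer et al.\ \cite{ADDJS93} showed by counting that Steiner points cannot substantially reduce the \emph{number of edges}. Theorem~\ref{thm:lower} uses the same kind of counting. To handle weight instead of size, it relies on the near-additive spanners of Elkin and Peleg \cite{EP04}.

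Two more parts of our construction are borrowed. Cutting a tour of the MST at every scale, and summing a geometric series over the scales, is the method of \cite{CDNS92,ENS15}. Lemmas~\ref{lem:sample} and~\ref{lem:meet} are the standard arguments of \cite{TZ05}.

\section{Preliminaries}

Logarithms are to base $2$, and $\|\cdot\|$ is the $\ell_\infty$ norm on $\R^m$. A \emph{network} is a finite graph whose vertices are points of $\R^m$, in which an edge $\{x,y\}$ has weight $\|x-y\|$. Edges of weight zero are ignored. By the triangle inequality, every network $H$ satisfies $d_H(x,y)\ge\|x-y\|$. Subdividing an edge at a point of its straight segment gives a network of the same weight, in which no distance has increased.

A \emph{chain} is a sequence $x_1,\dots,x_N\in\R^m$, possibly with repetitions, where $N\ge4$ is a power of two and $\|x_j-x_{j+1}\|\le1$ for all $j$. For the rest of this section fix a chain and an integer $k\ge1$, and let $\ell=\log N$.

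A \emph{scale} is a number $s\in\{1,2,4,\dots,N\}$. The \emph{$s$-blocks} are the $N/s$ sets of indices $\{(a-1)s+1,\dots,as\}$, for $1\le a\le N/s$. If $s<N$, the \emph{parent} of an $s$-block is the $2s$-block that contains it. For a block $I$ we write $x_I=x_{\min I}$. Thus $\|x_j-x_I\|\le|I|-1$ for all $j\in I$. For each scale $s$ put
\[
b_s=(\ell N/s)^{1/k}\ge1~.
\]

\subsection{Pivots, Bunches and Hubs}

Fix a scale $s$. Let $A_0\supseteq A_1\supseteq\dots\supseteq A_{k-1}\neq\emptyset$ be families of $s$-blocks, where $A_0$ consists of all of them. For an $s$-block $I$, the \emph{pivot} $p_i(I)$ is a point nearest to $x_I$ among the points $x_Q$ with $Q\in A_i$. Let $r_i(I)=\|x_I-p_i(I)\|$. For $0\le i\le k-2$, the \emph{bunch} of $I$ is
\[
B_i(I)=\{x_Q~:~Q\in A_i,\ \|x_I-x_Q\|<r_{i+1}(I)\}~.
\]
The points $x_Q$ with $Q\in A_{k-1}$ are the \emph{hubs of scale $s$}, and we write $\hub(I)=p_{k-1}(I)$.

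\begin{lemma}\label{lem:sample}
The families can be chosen so that there are at most $3(1+b_s/\ell)$ hubs of scale $s$, and $\sum_I\sum_{i=0}^{k-2}|B_i(I)|\le3kb_sN/s$.
\end{lemma}
\begin{proof}
Let $A_{i+1}$ contain the first $s$-block, and every other block of $A_i$ independently with probability $1/b_s$. The expected size of $A_{k-1}$ is at most $1+(N/s)/b_s^{k-1}=1+b_s/\ell$. Now condition on $A_i$, and list its blocks $Q$ in order of increasing $\|x_I-x_Q\|$. Only blocks that precede the first member of $A_{i+1}$ contribute to $B_i(I)$, so the expected size of $B_i(I)$ is at most $b_s$. By Markov's inequality, both bounds hold with probability at least $1/3$.
\end{proof}

We fix such families at every scale. Two $s$-blocks $I,J$ \emph{meet} if $p_i(I)\in B_i(J)$ or $p_i(J)\in B_i(I)$ for some $0\le i\le k-2$. When $k=1$, no two blocks meet.

\begin{lemma}\label{lem:meet}
Let $I,J$ be $s$-blocks, not necessarily distinct, and let $D=\|x_I-x_J\|$.
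\begin{enumerate}
\item[(a)] If they meet then, after exchanging $I$ and $J$ if necessary, there is $i\le k-2$ such that the point $y=p_i(I)$ lies in $B_i(J)$, with $\|x_I-y\|\le iD$ and $\|x_J-y\|\le(i+1)D$.
\item[(b)] If they do not meet, then $z=\hub(J)$ satisfies $\|x_I-z\|+\|x_J-z\|\le(2k-1)D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $r_0(I)=r_0(J)=0$. If $p_i(I)\notin B_i(J)$, then $r_{i+1}(J)\le\|x_J-p_i(I)\|\le D+r_i(I)$, and the same holds with $I$ and $J$ exchanged. By induction, $r_i(I),r_i(J)\le iD$ as long as the blocks do not meet at a level below $i$. For (a), take the first level $i$ at which they meet and use the triangle inequality. For (b), we get $\|x_J-z\|\le(k-1)D$, and hence $\|x_I-z\|\le kD$.
\end{proof}

\subsection{Funnels}

For $\rho\ge0$, let $\clip_\rho:\R^m\to\R^m$ replace each coordinate $\xi$ by the median of $-\rho$, $\xi$ and $\rho$. A median of three numbers moves by at most the largest change in its arguments, so
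\begin{equation}\label{eq:clip}
\|\clip_\rho(y)-\clip_{\rho'}(y')\|\le\max\{\|y-y'\|,|\rho-\rho'|\}~.
\end{equation}
Let $z$ be a point of the chain. For a block $I$ of any scale, define
\[
\rho_I=\max\{0,\ \|x_I-z\|-2(|I|-1)\}\qquad\text{and}\qquad f_z(I)=z+\clip_{\rho_I}(x_I-z)~.
\]
Since $\rho_I\le\|x_I-z\|$, we have $\|f_z(I)-z\|=\rho_I$ and $\|f_z(I)-x_I\|=\|x_I-z\|-\rho_I$. In particular $f_z(\{j\})=x_j$, and the $N$-block is mapped to $z$. The \emph{funnel} of $z$ is the network that joins $f_z(I)$ to $f_z(I')$ whenever $I'$ is the parent of $I$.

\begin{lemma}\label{lem:funnel}
The funnel of $z$ has fewer than $2N$ edges and weight at most $3N\ell$. For every block $I$ and every $j\in I$:
\begin{enumerate}
\item[(a)] $\|x_j-f_z(I)\|\le3(|I|-1)$.
\item[(b)] The funnel contains a path from $x_j$ to $f_z(I)$ of length $\|x_j-z\|-\|f_z(I)-z\|$. In particular, it contains a path from $x_j$ to $z$ of length $\|x_j-z\|$.
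\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\|x_j-x_I\|\le|I|-1$ and $\|x_I-f_z(I)\|\le2(|I|-1)$.

Let $I$ be an $s$-block with parent $I'$. Then $\|x_I-x_{I'}\|\le s$, so
\[
\big(\|x_I-z\|-2(s-1)\big)-\big(\|x_{I'}-z\|-2(2s-1)\big)\in[s,3s]~.
\]
Hence $0\le\rho_I-\rho_{I'}\le3s$. We claim that $\|f_z(I)-f_z(I')\|=\rho_I-\rho_{I'}$. This is clear if $\rho_{I'}=0$. Otherwise $\rho_I-\rho_{I'}\ge s\ge\|x_I-x_{I'}\|$, so \eqref{eq:clip} gives the upper bound. The lower bound is the triangle inequality at $z$.

The edges leaving the $s$-blocks therefore weigh at most $3N$ in total, for each of the $\ell$ scales $s<N$. Part (b) follows because the edge weights telescope along the blocks that contain $j$.
\end{proof}

\section{Proof of Main Result}

Theorem~\ref{thm:main} rests on the following statement about chains.

\begin{theorem}\label{thm:tech}
For every chain $x_1,\dots,x_N$ and every integer $k\ge1$ there is a network $H$ with
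\[
d_H(x_j,x_{j'})\le(2k-1)\cdot\|x_j-x_{j'}\|\qquad\text{for all }j,j'~.
\]
It consists of one part for each scale $s$. This part has weight $O(N(\ell+k^3b_s))$ and contributes $O(N(1+b_s/\ell+kb_s/s))$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify each $v\in V$ with the point $(d_G(v,u))_{u\in V}\in\R^n$. This is Fr\'echet's embedding, and it satisfies $\|u-v\|=d_G(u,v)$. Visiting the vertices in a preorder of the MST, along straight segments, gives a polygonal path of length at most $2w(MST(G))$. Rescale so that this path has length $n$. Then $w(MST(G))\ge n/2$.

List the $n$ vertices, together with the points at arc length $1,2,\dots,n-1$, in their order along the path. Repeat the last point until the length $N$ of the list is a power of two with $2n\le N<4n$. The result is a chain that contains $V$. Let $H$ be the network that Theorem~\ref{thm:tech} provides for it. A network never shortens distances, so $H$ is a Steiner $(2k-1)$-spanner of $G$.

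We have $\sum_sb_s\le b_1/(1-2^{-1/k})\le2kb_1$. Also $\ell=O(kN^{1/k})=O(kb_1)$, and there are $\ell+1$ scales. Since $w(MST(G))>N/8$, the lightness of $H$ is
\[
O\Big(\sum_s(\ell+k^3b_s)\Big)=O(\ell^2+k^4b_1)=O(k^4b_1)~.
\]
The number of edges is $O(N(\ell+b_1+kb_1))=O(kNb_1)$. Finally, $b_1=O((n\log n)^{1/k})$. The sampling in Lemma~\ref{lem:sample} succeeds with constant probability, and the rest of the construction is explicit, which gives the running time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

\paragraph{Overview:} Every hub receives a funnel, and also some straight edges, called trunks, that run from the funnel to the hub. The miniature routes are made of shortcuts attached to the trunks. A shortcut of scale $s$ has weight $O(k^2s)$, and there are only $N/s$ blocks of that scale, so the two factors of $s$ cancel in the total weight.

\paragraph{Construction of the Network $H$:}
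Say that a block $I^*$ of size $S$ is \emph{in range} of a point $z$ if
\[
3k^2S\le\|x_j-z\|\le34k^2S\qquad\text{for every }j\in I^*~.
\]
Since $34/3<16$, each index lies in at most four blocks that are in range of $z$.

The part of scale $1$ contains the path $x_1,x_2,\dots,x_N$. In addition, the part of each scale $s$ contains the following.

\begin{itemize}
\item \emph{Direct edges.} For every $s$-block $I$, every $0\le i\le k-2$ and every $y\in\{p_i(I)\}\cup B_i(I)$, add the edge $\{x_I,y\}$ if its weight is at most $34k^2s$.

\item \emph{Funnels and trunks.} For every hub $z$ of scale $s$, add the funnel of $z$. For every block $I^*$ in range of $z$, add the edge $\{f_z(I^*),z\}$, which we call a \emph{trunk}.

\item \emph{Shortcuts} (for $s<N$). Call a triple $(I,y,z)$ \emph{active} if $I$ is an $s$-block and, for some $0\le i\le k-2$, one of the following holds:
\begin{enumerate}
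\item[(i)] $y=p_i(I)$, and $z$ is any hub of scale $2s$;
\item[(ii)] $y\in B_i(I)$, and $z=\hub(I')$ for the parent $I'$ of $I$.
\end{enumerate}
For every active triple, consider each block $I^*\supsetneq I$ that is in range of $z$ and satisfies $\|x_I-y\|\le34k^2|I^*|$. With $\lambda=s/|I^*|$, add the edge between
\[
z+\lambda\big(f_z(I^*)-z\big)\qquad\text{and}\qquad z+\lambda(y-z)~.
\]
The first endpoint lies on the trunk $\{f_z(I^*),z\}$, which belongs to the part of scale $2s$. Subdivide the trunk at that point.
\end{itemize}

\begin{proposition}\label{prop:weight}
The part of scale $s$ has weight $O(N(\ell+k^3b_s))$ and contributes $O(N(1+b_s/\ell+kb_s/s))$ edges.
\end{proposition}
\begin{proof}
The path has weight less than $N$ and fewer than $N$ edges. By Lemma~\ref{lem:sample} there are at most $4kb_sN/s$ direct edges, each of weight at most $34k^2s$.

Consider a hub $z$. The trunk of a block $I^*$ has weight at most $34k^2|I^*|$, and the blocks in range of $z$ have total size at most $4N$. Together with Lemma~\ref{lem:funnel}, the hub accounts for $O(N)$ edges of total weight $O(N(\ell+k^2))$. There are at most $3(1+b_s/\ell)$ hubs, so their total weight is $O(N(\ell+k^2b_s))$.

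There are at most $3(1+b_{2s}/\ell)\le6b_s$ hubs of scale $2s$. Hence at most $6kb_sN/s$ triples are active by (i), and by Lemma~\ref{lem:sample} at most $3kb_sN/s$ are active by (ii). Each triple gives at most four shortcuts, and each shortcut causes one subdivision. By Lemma~\ref{lem:funnel}(a), a shortcut has weight
\[
\lambda\|f_z(I^*)-y\|\le\frac{s}{|I^*|}\big(3|I^*|+34k^2|I^*|\big)\le37k^2s~.
\]
So the shortcuts weigh $O(k^3b_sN)$ in total.
\end{proof}

\paragraph{Bounding the Stretch:} The next lemma is the heart of the proof.

\begin{lemma}\label{lem:stretch}
Let $u=x_j$ and $v=x_{j'}$, and let $d=\|u-v\|$. Then $d_H(u,v)\le(2k-1)d$.
\end{lemma}
\begin{proof}
For a scale $\sigma$, let $I_\sigma$ and $J_\sigma$ be the $\sigma$-blocks that contain $j$ and $j'$, respectively. Then
\begin{equation}\label{eq:round}
\|x_{I_\sigma}-x_{J_\sigma}\|\le d+2(\sigma-1)~.
\end{equation}
If $I_1$ and $J_1$ do not meet, let $z=\hub(J_1)$. By Lemmas~\ref{lem:funnel}(b) and~\ref{lem:meet}(b), the funnel of $z$ joins $u$ to $v$ by a walk of length $\|u-z\|+\|v-z\|\le(2k-1)d$. So assume that $I_1$ and $J_1$ meet. In particular $k\ge2$.

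Let $S$ be the largest power of two with $16k(S-1)\le d$. Since $d\le N-1$, it is a scale. By maximality,
\begin{equation}\label{eq:S}
16k(S-1)\le d<32kS~.
\end{equation}
Let $s$ be the largest scale with $s\le S$ at which $I_s$ and $J_s$ meet, and write $I=I_s$ and $J=J_s$. After exchanging $u$ and $v$ if necessary, Lemma~\ref{lem:meet}(a) gives a level $i\le k-2$ and a point $y=p_i(I)\in B_i(J)$. By that lemma, \eqref{eq:round} and \eqref{eq:S},
\begin{equation}\label{eq:near}
\max\{\|x_I-y\|,\|x_J-y\|\}\le(k-1)(d+2S)\le34k^2S~,
\end{equation}
and
\begin{equation}\label{eq:route}
\|x_I-y\|+\|x_J-y\|+2(s-1)\le(2k-3)d+4(k-1)(s-1)\le(2k-3)d+\frac d4~.
\end{equation}

\medskip\noindent\emph{Case 1: $s=S$.} By \eqref{eq:near}, the pairs $\{x_I,y\}$ and $\{x_J,y\}$ are direct edges. The path $x_1,\dots,x_N$ joins $u$ to $x_I$, and $v$ to $x_J$, each within length $s-1$. Now \eqref{eq:route} gives $d_H(u,v)\le(2k-1)d$.

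\medskip\noindent\emph{Case 2: $s<S$.} Then $S\ge2$, so \eqref{eq:S} gives $d\ge8kS$. By the choice of $s$, the blocks $I_{2s}$ and $J_{2s}$ do not meet. Let $z=\hub(J_{2s})$ and $T=\|u-z\|+\|v-z\|$. By Lemma~\ref{lem:meet}(b) and \eqref{eq:round},
\begin{equation}\label{eq:T}
T\le(2k-1)\big(d+2(2s-1)\big)+2(2s-1)\le(2k-1)d+8ks~.
\end{equation}
If $T\le(2k-1)d$, the funnel of $z$ already contains a short enough walk. So assume $T>(2k-1)d$.

We first check that the shortcuts we need are present. The numbers $\|u-z\|$ and $\|v-z\|$ differ by at most $d$. Thus each of them is at least $(T-d)/2>(k-1)d\ge4k^2S$. Each is also at most $(T+d)/2\le kd+4ks\le33k^2S$. Every point indexed by $I_S$ is within distance $S$ of $u$, and likewise for $J_S$ and $v$. Hence both $I_S$ and $J_S$ are in range of $z$. The triple $(I,y,z)$ is active by (i), and the triple $(J,y,z)$ is active by (ii). Put
\[
\lambda=s/S,\qquad\varphi(x)=z+\lambda(x-z),\qquad a=f_z(I_S),\qquad a'=f_z(J_S)~.
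\]
By \eqref{eq:near}, $H$ contains the two shortcuts $\{\varphi(a),\varphi(y)\}$ and $\{\varphi(a'),\varphi(y)\}$.

Walk from $u$ to $a$ in the funnel, then from $a$ to $\varphi(a)$ along the trunk, and then take the shortcut to $\varphi(y)$. By Lemma~\ref{lem:funnel}(b), this walk has length
\begin{align*}
\big(\|u-z\|-\|a-z\|\big)+(1-\lambda)\|a-z\|+\lambda\|a-y\|
&=\|u-z\|-\lambda\|a-z\|+\lambda\|a-y\|\\
&\le(1-\lambda)\|u-z\|+\lambda\|u-y\|+2\lambda\|u-a\|~.
\end{align*}
Here $\|u-a\|\le3(S-1)$ by Lemma~\ref{lem:funnel}(a). The same bounds hold for the walk from $v$ through $a'$ and $\varphi(a')$ to $\varphi(y)$. Adding the two gives
\[
d_H(u,v)\le(1-\lambda)T+\lambda\big(\|u-y\|+\|v-y\|+12(S-1)\big)~.
\]
By \eqref{eq:route}, $\|u-y\|+\|v-y\|\le(2k-3)d+d/4$. By \eqref{eq:S} and $k\ge2$, we have $12(S-1)\le3d/8$. So the expression multiplied by $\lambda$ is at most $(2k-2)d$. Using \eqref{eq:T},
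\[
d_H(u,v)\le(1-\lambda)\big((2k-1)d+8ks\big)+\lambda(2k-2)d\le(2k-1)d+8ks-\lambda d~.
\]
Finally, $\lambda d=sd/S\ge8ks$.
\end{proof}

Proposition~\ref{prop:weight} and Lemma~\ref{lem:stretch} together prove Theorem~\ref{thm:tech}.

\section{Proof of the Lower Bound}

We use the following result of Elkin and Peleg, with a weaker bound on $\beta$ than the one they prove. See also the survey \cite{EN20}.

\begin{lemma}[\cite{EP04}]\label{lem:EP}
For every $0<\eps\le1/2$ and every integer $\kappa\ge4$ there is $\beta=(\log\kappa/\eps)^{O(\log\kappa)}$, with $\beta\ge1$, for which the following holds. Every unweighted graph $K$ on $\nu$ vertices has a spanning subgraph $K'$ with $O(\beta\nu^{1+1/\kappa})$ edges, such that $d_{K'}(u,v)\le(1+\eps)d_K(u,v)+\beta$ for all $u,v$.
\end{lemma}

To apply it, we turn a light Steiner spanner into a small unweighted graph.

\begin{lemma}\label{lem:net}
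Let $H$ be a connected weighted graph of weight at most $\Lambda$, and let $V$ be a set of $n$ of its vertices. For every $\eps>0$ and every integer $q\ge1$ there is an unweighted graph $K$ on at most $n+1+4\Lambda q/\eps$ vertices, including $V$, such that for all $u,v\in V$,
\[
\frac{q}{1+\eps}\,d_H(u,v)\le d_K(u,v)\le q\,d_H(u,v)+1~.
\]
\end{lemma}
\begin{proof}
Regard each edge of $H$ as an interval whose length is its weight. Take a closed walk that traverses every edge twice, and mark points along it at spacing $\eta=\eps/(2q)$. Mark the vertices of $V$ as well. There are at most $n+1+2\Lambda/\eta$ marked points, and every point of $H$ is within distance $\eta$ of one of them. Let $K$ join two marked points when their distance in $H$ is at most $(1+\eps)/q$. The left inequality is immediate.

For the right inequality, cut a shortest $u$--$v$ path into at most $q\,d_H(u,v)+1$ pieces of length at most $1/q$. Move each interior cut point to a marked point within distance $\eta$. Consecutive points are then within distance $1/q+2\eta=(1+\eps)/q$, so they are equal or adjacent in $K$.
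\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start with an $n$-vertex graph that has girth greater than $2k$ and $\gamma(n,k)$ edges. Pass to a bipartite subgraph with at least half of the edges, and add bridges to make it connected. The resulting graph $G=(V,E)$ has girth at least $2k+2$. Fix a spanning tree $Z$ of $G$. For $F\subseteq E\setminus Z$, let $G_F=(V,Z\cup F)$. Its MST has weight $n-1$. For an edge $\{u,v\}\in E\setminus Z$, the distance $d_{G_F}(u,v)$ equals $1$ if the edge is in $F$, and is at least $2k+1$ otherwise.

Suppose that every $G_F$ has a Steiner $t$-spanner $H_F$ of weight at most $\Lambda$. It suffices to prove that
\begin{equation}\label{eq:goal}
\gamma(n,k)\le\Lambda\cdot(\log\log n)^{O(\log\log n)}~.
\end{equation}
We may assume that $H_F$ is connected and that $\Lambda\le n^2$. Also $\Lambda\ge n/2$, because the open balls of radius $1/2$ in $H_F$ around the vertices of $V$ are disjoint, and each contains length at least $1/2$.

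Since $t<2k+1$, we can fix a constant $0<\eps\le1/2$ with
\begin{equation}\label{eq:gap}
(1+\eps)t+\eps<\frac{2k+1}{1+\eps}~.
\end{equation}
Let $\kappa=\lceil\log n\rceil$, and let $\beta=(\log\log n)^{O(\log\log n)}$ be the value in Lemma~\ref{lem:EP}. Put $q=\lceil(\beta+2)/\eps\rceil$. Apply Lemma~\ref{lem:net} to $H_F$, and then apply Lemma~\ref{lem:EP} to the result, obtaining a graph $K'_F$. It has $\nu=O(\beta\Lambda)$ vertices. For large $n$ we have $\nu\le n^3$, so $\nu^{1/\kappa}\le8$. Hence $K'_F$ has $O(\beta^2\Lambda)$ edges. If we number its vertices so that $V$ comes first, in a fixed order, it can be written down in $O(\beta^2\Lambda\log n)$ bits.

Let $\{u,v\}\in E\setminus Z$. If this edge is in $F$, then
\[
d_{K'_F}(u,v)\le(1+\eps)(qt+1)+\beta\le q\big((1+\eps)t+\eps\big)~.
\]
If it is not in $F$, then $d_{K'_F}(u,v)\ge q(2k+1)/(1+\eps)$. By \eqref{eq:gap}, the graph $K'_F$ therefore determines $F$. There are $2^{|E\setminus Z|}$ choices for $F$, so $|E\setminus Z|=O(\beta^2\Lambda\log n)$. Since $\gamma(n,k)\le2(|E\setminus Z|+n)$ and $n\le2\Lambda$, this proves \eqref{eq:goal}.
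\end{proof}

Corollary~\ref{cor:all} follows from Theorems~\ref{thm:main} and~\ref{thm:lower}, because $2k-1\le t<2k+1$ for $k=\lfloor(t+1)/2\rfloor$.

\section{Weighted Versus Unweighted Graphs}

The weighted girth conjecture of \cite{ENS15} expresses the belief that unweighted graphs are the hardest instances for light spanners. By \eqref{eq:BF}, this belief fails for subgraphs at stretch exactly $2k-1$. The hard instances in Theorem~\ref{thm:lower} are unweighted. So, assuming the girth conjecture, the belief is correct for Steiner spanners at every fixed stretch, up to a factor of $n^{o(1)}$.

Our results do not decide the weighted girth conjecture itself, and they do not determine the optimal lightness of $(2k-1)$-spanners without Steiner points. They also leave a lower-order gap. For fixed $k$, the factor $(\log n)^{1/k}$ in Theorem~\ref{thm:main} has a single source, the $\log N$ levels of a funnel. The logarithm in the definition of $b_s$ spreads this cost between the hubs and the bunches. Removing it seems to require that different hubs share parts of their funnels.

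\begin{question}
For fixed $k$, does every weighted graph on $n$ vertices have a Steiner $(2k-1)$-spanner of lightness $O(n^{1/k})$?
\end{question}

\end{document}
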